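\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\Ct}{C_{\mathrm{tors}}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\mr}{\mathrm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}

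\begin{document}
\title{Optimal good reduction for lifts of geometric Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patrikis showed that a system of geometric representations of the Galois group of a number field $F$, with good reduction outside $S$, lifts under suitable hypotheses through a central torus quotient to a system with good reduction outside some finite set $P$. We determine how large $P$ has to be. The number of places to be added is at most a Leopoldt-type defect $\delta$, which is bounded by the unit rank of $F$. They can be chosen independently of the Hodge--Tate co-characters, and the only hypothesis is that a geometric lift exists. The bound is optimal, among tame choices of auxiliary places, for every number field and every connected group. A single auxiliary rational prime is always enough, even for non-central tori. For connected groups, the added places can be chosen independently of $S$ if and only if Leopoldt's conjecture holds for $F$ at the primes dividing the order of the extension.
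\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a number field with absolute Galois group $\Gamma_F$, and let $\pi\colon\tH\to H$ be a surjection of linear algebraic groups over $\Qb$ whose kernel is a central torus $C$. By Tate's theorem (\cite[\S 6]{serre:durham}), every continuous representation $\Gamma_F\to H(\Qlb)$ lifts to $\tH(\Qlb)$. Conrad (\cite{conrad}) and Patrikis (\cite{pat:var}) studied when a geometric representation, one that is unramified almost everywhere and de Rham above $\ell$, has a geometric lift. Patrikis also conjectured a lifting theorem for representations of the motivic Galois group, modelled on the Kuga--Satake construction for $\mr{GSpin}\to\mr{SO}$.

A motive has only finitely many bad places. The conjecture therefore predicts that its $\lambda$-adic realizations have lifts whose bad places lie in a set independent of $\lambda$. This is the content of the main theorem of \cite{pat:good}, which follows Wintenberger's work \cite{wint} on isogenies. In the terminology of \cite{pat:good}, a collection $\{\rho_\lambda\}$ of geometric representations is \emph{ramification-compatible} if its members have good reduction outside a common finite set $S$ and share a Hodge-symmetric set of Hodge--Tate co-characters. For totally imaginary $F$, \cite[Theorem 3.3]{pat:good} lifts such a system to one with good reduction outside a finite set $P\supset S$. The set $P$ depends on the co-characters. It is assembled from the conductor of a Hecke character, generators of the class group of a cyclotomic extension, a Chevalley modulus and some further primes, and no bound on its size is given.

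One would like to take $P=S$. This is impossible, already for the symmetric square of a non-CM elliptic curve (Example \ref{curve}). The purpose of this paper is to find the correct statement, which involves two integers. The \emph{order} $m$ of $\tH\to H$ is the least $m\geq1$ such that the $m$-th power map of $C$ extends to a homomorphism $\nu\colon\tH\to C$. It is $n$ for $\mr{GL}_n\to\mr{PGL}_n$, and $2$ for $\mr{GSpin}_n\to\mr{SO}_n$ when $n\geq3$. The second integer is
\[
\delta(S,m)=\max_{p\mid m}\ \mr{rank}_{\Z_p}\ker\Big(\mathcal{O}_F^\times\otimes\Z_p\to\prod_{v\in S,\ v\mid p}\mathcal{O}_{F_v}^\times\widehat{\otimes}\,\Z_p\Big),
\]
with $\delta(S,1)=0$. It is at most the rank $r$ of $\mathcal{O}_F^\times$. Throughout the paper $S$ contains the archimedean places and \emph{at least one place that is not complex}; a set that fails the second condition can be enlarged by any one finite place.

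Our main results are Theorems \ref{main} and \ref{optimal}. Here is what they say about ramification-compatible systems, and in particular about motives.

\begin{cor}\label{introcor}
Let $F$ be any number field, let $\tH\to H$ have order $m$, and put $\delta=\delta(S,m)$. There is a set $P\supset S$, depending only on $F$, $S$ and $m$, with $P\setminus S$ prime to $m$ and
\[
\#(P\setminus S)\leq\delta\leq r,
\]
that has the following property. If $\{\rho_\lambda\}$ is an $H$-valued ramification-compatible system with good reduction outside $S$, and one $\rho_\lambda$ has a geometric lift to $\tH$, then the system lifts to a ramification-compatible system with good reduction outside $P$. Moreover:
\begin{enumerate}
\item One may instead take $P\setminus S$ to consist of $r$ places above a single rational prime, which can be chosen from a set of positive density.
\item If $\tH$ is connected, the bound is optimal: after $S$ is enlarged by suitable places prime to $m$, which does not change $\delta$, no set of fewer than $\delta$ additional places prime to $m$ has this property.
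\item If $\tH$ is connected, there is a finite set $P_0$ such that $P=S\cup P_0$ has this property for every $S$ if and only if Leopoldt's conjecture holds for $F$ at all $p\mid m$. In that case the places dividing $m$ form such a set.
\end{enumerate}
\end{cor}

For connected $\tH$ and $m>1$, it follows that $P=S$ works for all $S$ exactly when $F$ is $\Q$ or imaginary quadratic. If $m$ is an odd prime that splits completely in $F$, the lower bound in (2) holds with no restriction on the additional places. The proof of the upper bound gives more than is stated above: $S$ need only contain the places where the representations fail to be \emph{semistable}. In Theorem \ref{noncentral} we also remove the assumption that $C$ is central, at the cost of one auxiliary rational prime.

\begin{rmk}
If $S$ contains the places dividing $m$, then $\delta$ is the largest Leopoldt defect of $F$ at a prime dividing $m$. In that case $\delta\leq r/2$ by \cite{wald}, and $\delta=0$ for abelian extensions of $\Q$ or of an imaginary quadratic field by \cite{brumer}. A proof of Leopoldt's conjecture has been announced by OpenAI, as reported in \cite[footnote 1]{anab}. We have not examined it, and nothing below depends on it. By (3), it would give $P=S\cup\{v\mid m\}$ for every $F$.
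\end{rmk}

For representations with finite image, the role of the units is classical. Over $\Q$, Tate showed that a lift can be prescribed on all inertia groups (\cite[\S 6]{serre:durham}). When $S$ contains the places above $p$, the vanishing of $H^2(\Gamma_{F,S},\Q_p/\Z_p)$ is a form of Leopoldt's conjecture (\cite[(10.3.6)]{nsw}, \cite{miyake}); see \cite{lm} for a bound on the Schur multiplier in terms of units for more general $S$. We attach to a geometric lift a character of a group of units, using the inertial types of its Weil--Deligne representations. This character is the only obstruction to removing bad places by a finite-order twist, and its order is bounded independently of $\lambda$ and of the Hodge--Tate co-characters. Poitou--Tate duality and the Grunwald--Wang theorem, on which \cite{pat:good} relies, are not needed. For the lower bound we realize enough obstruction characters inside a fixed group, by inducing Hecke characters along a Coxeter element.

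Two things are not proved here. We do not show that the lifts have compatible Frobenius conjugacy classes. Also, a single $\rho_\lambda$ needs only $\min(\delta,\dim C)$ auxiliary places, and for a motive one expects that the same places serve for every $\lambda$. We do not prove this either; Remark \ref{weak} shows that it fails for general weakly compatible systems.

\subsection{Notation}
We write $U=\mathcal{O}_F^\times$, $\hU$ for its profinite completion, and $\mu_F$ for its torsion subgroup. Let $L$ be the normal closure of $F/\Q$, and let $w=\#\mu_L$. For a finite place $v$ put $U_v=\mathcal{O}_{F_v}^\times$, and for an archimedean place put $U_v=\pi_0(F_v^\times)$. Characters of $\Gamma_F$ are restricted to $U_v$ by class field theory. The set of places dividing an integer $n$ is $S_n$. We use the same letter for a set of places and for its preimage in a finite extension.

An integer is \emph{$n$-primary} if it divides a power of $n$. For a profinite abelian group $B$, we write $B^n$ for the subgroup of $n$-th powers, and $B(n)$ for the product of the pro-$p$ Sylow subgroups with $p\mid n$. All characters are continuous. The letter $\lambda$ denotes an embedding $\Qb\into\Qlb$ for some prime $\ell$. A geometric representation has \emph{good reduction} at $v$ if it is unramified ($v\nmid\ell$) or crystalline ($v\mid\ell$) there.

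\section{Reduction of units}\label{units}
For a finite set of places $P$, put
\[
K_P=\ker\Big(\hU\to\prod_{v\in P}U_v\Big).
\]
We write $K_{M,P}\subset\hU_M$ for the corresponding groups over a finite extension $M$. The group $\mu_F$ injects into $U_v$ for every non-complex $v$, so $K_S$ is torsion-free. Thus $K_S\cong\prod_p\Z_p^{\delta_p}$ with $\delta_p\leq r$. Since $U_v(p)$ is finite for $v\nmid p$, we have $\delta(S,m)=\max_{p\mid m}\delta_p$.

The following standard fact explains why these groups appear.

\begin{lemma}\label{glue}
Let $P$ be a finite set of places, and for $v\notin P$ let $\chi_v\colon U_v\to\Ct$ be characters of finite order, almost all trivial. There is a character $\theta\colon\Gamma_F\to\Ct$ of finite order with $\theta|_{U_v}=\chi_v$ for all $v\notin P$ if and only if $\prod_{v\notin P}\chi_v$ is trivial on $K_P$.
\end{lemma}
\begin{proof}
Class field theory gives an exact sequence
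\begin{equation}\label{cft}
\hU\to\prod_vU_v\to\Gamma_F^{\mr{ab}}\to\mr{Cl}(F)\to1.
\end{equation}
Since $\Ct$ is divisible, a finite-order character of a closed subgroup of a profinite abelian group extends to the whole group. So $\theta$ exists if and only if the character $\prod_{v\notin P}\chi_v$ of $\hU$ is the pull-back of a character of $\prod_{v\in P}U_v$. By the same extension property, this holds if and only if it is trivial on $K_P$.
\end{proof}

Next we show that the reduction of the units at an auxiliary place can be prescribed. This is a form of Chevalley's theorem \cite{chev}, and the method is the usual Kummer-theoretic one; compare \cite{ribet} and \cite{perucca}.

\begin{lemma}\label{kummer}
Let $n\geq1$, and let $\phi\colon\hU(n)\to\Q/\Z$ be a character that is injective on $\mu_F(n)$. For a set of degree one places $v\nmid n$ of positive density,
\[
\ker\big(\hU(n)\to U_v(n)\big)=\ker\phi.
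\]
\end{lemma}
\begin{proof}
Let $R=\widehat{\Z}(n)$, and let $W\subset\overline{F}^\times$ be the group of roots of unity of $n$-primary order. By choosing a suitable isomorphism of $W$ with the $n$-primary part of $\Q/\Z$, we may regard $\phi$ as a $W$-valued character that is the inclusion on $\mu_F(n)$. Write $U=\mu_F\times\Lambda$, with $\Lambda$ free on $u_1,\dots,u_r$. Choose compatible systems of primitive roots of unity $\zeta_N$ and of roots $u_i^{1/N}$, for $n$-primary $N$. Let $F_1=F(W)$, and let $F_2$ be generated over $F_1$ by all the $u_i^{1/N}$. We embed $\Gal(F_2/F)$ in $R^r\rtimes R^\times$ by $\sigma\mapsto(t,a)$, where
\[
\sigma(u_i^{1/N})=\zeta_N^{t_i}u_i^{1/N},\qquad\sigma(\zeta_N)=\zeta_N^a.
\]

We claim that the image is open. Its projection to $R^\times$ is open, so it contains an integer $b>1$. By Sah's lemma, $b-1$ kills $H^1(\Gal(F_1/F),\mu_N)$ for every $n$-primary $N$. Hence if $u\in\Lambda$ is an $N$-th power in $F_1$, then $u^{b-1}$ is an $N$-th power in $F$, and so lies in $\Lambda^N$. By Kummer duality the image of $\Gal(F_2/F_1)$ contains $(b-1)R^r$. This proves the claim.

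There is thus an $n$-primary multiple $c$ of $n$ such that the image contains all $(t,a)$ with $t\in cR^r$ and $a\in1+cR$. Let $N$ be $c$ times the order of $\phi$. Then $\phi(u_i)=\zeta_N^{t_i}$ with $c\mid t_i$, so $(t,1+N)$ is in the image. By \v{C}ebotarev's theorem, its restriction to $F(\zeta_{N^2},u_1^{1/N},\dots,u_r^{1/N})$ is the arithmetic Frobenius at a place above $v$, for a set of degree one places $v\nmid n$ of positive density.

Let $k_v$ be the residue field of such a place. Then $\#k_v\equiv1+N\pmod{N^2}$, so $e=(\#k_v-1)/N$ is congruent to $1$ modulo $N$. It follows that $U_v(n)=\mu_N(k_v)$ and that $x\mapsto x^e$ is the projection of $k_v^\times$ onto this subgroup. Modulo the chosen place above $v$,
\[
u_i^e=(u_i^{1/N})^{\#k_v-1}\equiv\zeta_N^{t_i}=\phi(u_i).
\]
So the map $\hU(n)\to U_v(n)$ agrees with the reduction of $\phi$ on the $u_i$. It also does so on $\mu_F(n)$. As reduction is injective on $\mu_N$, the lemma follows.
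\end{proof}

\begin{prop}\label{cut}
Let $K'$ be an open subgroup of $K_S$.
\begin{enumerate}
\item If $K_S/K'$ is generated by $d$ elements, there is a set $Q$ of at most $d$ places of degree one, disjoint from any given finite set, with $K_{S\cup Q}\subset K'$.
\item For all rational primes $q$ in a set of positive density, there is a set $Q$ of $r$ places above $q$ with $K_{S\cup Q}\subset K'$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $n=[K_S:K']$. It is enough to obtain the inclusions on pro-$n$ parts.

(1) The group $K'(n)$ is the common kernel of $d$ characters of $K_S(n)$. Since $K_S\cap\mu_F=1$, each of them extends to a character of $\hU(n)$ that is injective on $\mu_F(n)$. Apply Lemma \ref{kummer} to these extensions.

(2) There are embeddings $\tau_1,\dots,\tau_r\colon F\into L$ and a homomorphism $f\colon\mathcal{O}_L^\times\to\Z$ such that $(f\tau_i)_i\colon U/\mu_F\to\Z^r$ is injective. Indeed, with $\log|\cdot|$ in place of $f$ and suitable $\tau_i$, the determinant of this map is a non-zero multiple of the regulator. We approximate $\log|\cdot|$ by a $\Q$-valued homomorphism and clear denominators.

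The map $(f\tau_i)_i$ remains injective after completion, so it is injective on $K_S(n)$. By compactness there is an $n$-primary $N$ such that
\[
x\in K_S(n),\quad f(\tau_ix)\equiv0\!\!\pmod N\ \text{ for all }i\quad\Longrightarrow\quad x\in K'.
\]
Let $w_n=\#\mu_L(n)$. Choose a character $\phi_0$ of $\hU_L(n)$ of order $w_n$ that is injective on the direct factor $\mu_L(n)$. Apply Lemma \ref{kummer} to the field $L$ and the character $\phi=\phi_0+f/(Nw_n)$. Each place $y$ so obtained lies over a rational prime $q$, which we may assume splits completely in $L$. Let $Q=\{\tau_i^{-1}(y)\}_i$. If $x\in K_{S\cup Q}(n)$, then $\phi(\tau_ix)=0$ for all $i$. Multiplying by $w_n$ gives $f(\tau_ix)\equiv0\pmod N$, so $x\in K'$.
\end{proof}

By (1), every finite-order character of $K_S$ is trivial on some $K_{S\cup Q}$. It is therefore the restriction of a product $\prod_{v\in Q}\chi_v$ of local characters of finite order, with $Q$ disjoint from $S$.

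\section{Lifting}\label{lifting}
Until \S\ref{general}, $\pi\colon\tH\to H$ has central torus kernel $C$. There is a closed subgroup $H_1$ with $\tH=H_1C$ and $H_1\cap C$ finite (\cite[proof of Proposition 5.3]{conrad}). If $k$ kills $H_1\cap C$, then $h_1c\mapsto c^k$ is a homomorphism, so the order $m$ is well defined. We fix $\nu\colon\tH\to C$ extending the $m$-th power map.

A \emph{Hodge type} for $H$ is a family $\mu=([\mu_\tau])_{\tau\colon F\into\Qb}$ of conjugacy classes of co-characters. Through $\lambda$, the labelled Hodge--Tate co-characters of a geometric representation form a Hodge type. For a family $b=(b_\tau)$ of co-characters of $C$, define
\[
\epsilon_b\colon U\to C(\Qb),\qquad\epsilon_b(u)=\prod_\tau b_\tau(\tau u).
\]
Its values lie in $X_*(C)\otimes L^\times$. So if $\epsilon_b$ has finite order, that order divides $w$, and we regard $\epsilon_b$ as a character of $\hU$.

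\begin{defn}
Let $\tmu$ be a Hodge type for $\tH$ lifting $\mu$, and put $a_\tau=\nu\circ\tmu_\tau$. We call $\tmu$ \emph{algebraic} if $\epsilon_a$ has finite order, and \emph{normalized} if this order is moreover $m$-primary.
\end{defn}

\begin{rmk}\label{types}
If $\mu$ has an algebraic lift, then it has a normalized one. Indeed, multiplying each $\tmu_\tau$ by the central co-character $ja_\tau$ replaces $a$ by $(1+jm)a$, and we can make $1+jm$ divisible by the prime-to-$m$ part of $w$.

Recall that $\mu$ is Hodge-symmetric if $[\mu_\tau]=\omega\cdot[\mu_{c\tau}^{-1}]$ for a central co-character $\omega$, all $\tau$, and all complex conjugations $c$. In \cite[Lemma 3.4]{pat:good} and the preceding paragraph, an algebraic lift of such a $\mu$ is built from a CM type of the maximal CM subfield of $F$; this applies whenever $F$ contains a CM field. Conversely, every algebraic lift $\tmu$ of a Hodge-symmetric $\mu$ is Hodge-symmetric. To see this, note that $a_\tau+a_{c\tau}$ is independent of $\tau$ by the unit theorem, and then of $c$ by summing over $\tau$. Choose representatives with $\mu_\tau\mu_{c\tau}=\omega$. Their lifts lie in a common torus. The product of the lifts is determined by its images $\omega$ and $a_\tau+a_{c\tau}$ under $\pi$ and $\nu$, so it is central and independent of $\tau$ and $c$.
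\end{rmk}

Lemma \ref{exist} below shows that a geometric representation has a geometric lift if and only if its Hodge type has an algebraic lift. The next theorem therefore applies to every representation, semistable outside $S$, that has a geometric lift at all.

\begin{thm}\label{main}
Let $n=m\cdot\#\mu_L(m)$, and let $P\supset S$ be a finite set with $K_P\subset K_S^n$. Let $\rho\colon\Gamma_F\to H(\Qlb)$ be geometric and semistable outside $S$, for any $\lambda$, and let $\tmu$ be a normalized lift of its Hodge type. Then $\rho$ has a geometric lift of type $\tmu$ that is semistable outside $P$, and that has good reduction at every $v\notin P$ where $\rho$ does. The hypothesis on $P$ is satisfied
\begin{enumerate}
\item by adding to $S$ at most $\delta(S,m)$ suitable places of degree one, which can be chosen outside any given finite set;
\item by adding to $S$ a suitable set of $r$ places above $q$, for any rational prime $q$ in a set of positive density depending only on $F$, $S$ and $m$.
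\end{enumerate}
For a single pair $(\rho,\tmu)$, the conclusion holds for some $P$ with $\#(P\setminus S)\leq\min(\delta(S,m),\dim C)$.
\end{thm}

For a cofinal family of bad sets we can say exactly which sets $P$ work.

\begin{thm}\label{optimal}
Suppose that $\tH$ is connected, and put $\delta=\delta(S,m)$. There are a finite set $T\supset S$, with $T\setminus S$ prime to $m$, and representations $\rho_1,\dots,\rho_\delta\colon\Gamma_F\to H(\Qb)$, with finite image and unramified outside $T$, such that the following are equivalent for every finite set $P\supset T$.
\begin{enumerate}
\item[(a)] Every $H$-valued geometric representation that is semistable outside $T$ and has a geometric lift has one that is semistable outside $P$.
\item[(b)] Each $\rho_i$ has, for some $\lambda$, a geometric lift that is semistable outside $P$.
\item[(c)] $K_P\subset K_T^m$.
\end{enumerate}
These conditions imply $\#(P\setminus T)\geq\delta$ if $P\setminus T$ is prime to $m$, or if $m$ is an odd prime that splits completely in $F$.
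\end{thm}

\subsection{Central torus quotients}
We first recall some local theory. A geometric representation with values in a linear algebraic group $G$ has, at each finite place $v$, a $G$-valued Weil--Deligne representation $(r_v,N_v)$, defined up to conjugacy. For $v\nmid\ell$ this is due to Grothendieck. For $v\mid\ell$ it is Fontaine's construction \cite{fontaine}, which applies because de Rham representations are potentially semistable (\cite{berger}). The construction commutes with homomorphisms of algebraic groups. The restriction of $r_v$ to inertia has finite image and is called the \emph{inertial type}. For a representation with finite image it is simply the restriction to inertia. The representation is \emph{semistable} at $v$ if the inertial type is trivial, and it has good reduction if and only if also $N_v=0$.

Let $\theta\colon\Gamma_F\to C(\Qlb)$ be a geometric character of Hodge type $b$, and write $\chi_v(\theta)\colon U_v\to\Ct$ for its inertial type. For $v\nmid\ell$ we have $\theta|_{U_v}=\chi_v(\theta)$, and we take this as the definition for $v\mid\infty$. For $v\mid\ell$ we have
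\[
\theta(x)=\chi_v(\theta)(x)\prod_\tau b_\tau(\lambda\tau(x)),\qquad x\in U_v,
\]
the product being over those $\tau$ for which $\lambda\tau$ induces $v$ (\cite[Appendix B]{conrad}; this formula fixes our sign convention). By \eqref{cft}, $\epsilon_b$ has finite order and
\begin{equation}\label{recip}
\epsilon_b\cdot\prod_v\chi_v(\theta)=1\quad\text{on }\hU.
\end{equation}

The next lemma is essentially contained in \cite[\S 3.2]{pat:var}. We give the argument for arbitrary $F$. It uses two known results:
\begin{itemize}
\item A continuous representation $\Gamma_F\to H(\Qlb)$ that is unramified almost everywhere has a continuous lift that is unramified almost everywhere (Tate; see \cite[\S 5]{conrad}).
\item For $v\mid\ell$, a de Rham representation $\Gamma_{F_v}\to H(\Qlb)$ has a de Rham lift whose labelled Hodge--Tate co-characters are any prescribed lifts of its own. This is the purely local argument of \cite[Lemma 3.7]{pat:good}, which rests on \cite{wint}, \cite[Corollary 6.7]{conrad} and \cite[Corollary 3.2.12]{pat:var}.
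\end{itemize}

\begin{lemma}\label{exist}
Let $\rho$ be geometric of Hodge type $\mu$, and let $\tmu$ lift $\mu$. Then $\rho$ has a geometric lift of type $\tmu$ if and only if $\tmu$ is algebraic.
\end{lemma}
\begin{proof}
If $\trho$ is such a lift, apply \eqref{recip} to $\nu\trho$.

Conversely, choose a global lift $\rho_0$, and for $v\mid\ell$ local de Rham lifts $\trho_v$ of type $\tmu$, as above. Write $\trho_v=\rho_0\psi_v$, with $\psi_v$ a $C$-valued character, and let $\psi=\prod_{v\mid\ell}\psi_v|_U$. Reciprocity for the character $\nu\rho_0$ gives
\[
\psi^m=\prod_{v\mid\ell}(\nu\trho_v)|_{U_v}\cdot\prod_{v\nmid\ell}(\nu\rho_0)|_{U_v}\quad\text{on }U.
\]
The right side is $\epsilon_a$ times a character of finite order, so $\psi$ has finite order. By Proposition \ref{cut}(1), $\psi$ is trivial on some $K_P$. Hence there is a finite-order character $\eta$ of $\prod_{v\in P}U_v$ that restricts to $\psi^{-1}$.

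By \eqref{cft}, $\eta\prod_{v\mid\ell}\psi_v$ defines a character of an open subgroup of $\Gamma_F^{\mr{ab}}$. Extend it to $\theta\colon\Gamma_F\to C(\Qlb)$. Then $\rho_0\theta$ is unramified almost everywhere, and for $v\mid\ell$ it agrees with $\trho_v$ on an open subgroup of inertia. It is therefore geometric of type $\tmu$.
\end{proof}

Now let $\rho$ be semistable outside $S$, and let $\trho$ be any geometric lift. For $v\notin S$ the inertial type of $\trho$ maps trivially to $H$, so it takes values in $C$. Being central, it is invariant under conjugation by the Weil group. It is thus a character $\chi_v(\trho)\colon U_v\to\Ct$, trivial for almost all $v$. We define the \emph{obstruction character}
\[
o(\trho)=\prod_{v\notin S}\chi_v(\trho)\Big|_{K_S}\colon K_S\to\Ct.
\]

\begin{prop}\label{obstruction}
Let $\trho$ have Hodge type $\tmu$, and put $a=\nu\circ\tmu$.
\begin{enumerate}
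\item We have $o(\trho)^m=\epsilon_a^{-1}$ on $K_S$. In particular $o(\trho)^{mw}=1$.
\item The geometric lifts of $\rho$ are the twists $\trho\theta$ by geometric characters $\theta\colon\Gamma_F\to C(\Qlb)$. If $\theta$ has Hodge type $b$, then $o(\trho\theta)=o(\trho)\epsilon_b^{-1}$.
\item Let $P\supset S$ be finite. Some finite-order twist of $\trho$ is semistable outside $P$ if and only if $o(\trho)$ is trivial on $K_P$.
\item If $\trho$ is semistable at $v$ and $\rho$ has good reduction at $v$, then $\trho$ has good reduction at $v$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), apply \eqref{recip} to $\nu\trho$. The factors with $v\in S$ are trivial on $K_S$, and for $v\notin S$ we have $\chi_v(\nu\trho)=\chi_v(\trho)^m$.

For (2), a pair of geometric lifts is the same as a geometric lift to the closed subgroup $\tH\times_H\tH\cong\tH\times C$ of $\tH\times\tH$. Functoriality gives $\chi_v(\trho\theta)=\chi_v(\trho)\chi_v(\theta)$, and we apply \eqref{recip} to $\theta$.

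Part (3) now follows from Lemma \ref{glue}, since $\prod_{v\notin P}\chi_v(\trho)$ and $o(\trho)$ agree on $K_P$. In (4), the monodromy operator of $\trho$ is a nilpotent element of $\mr{Lie}\,C$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{exist}, $\rho$ has a geometric lift $\trho$ of type $\tmu$. As $\tmu$ is normalized, the order of $\epsilon_a$ divides $\#\mu_L(m)$. So $o(\trho)^n=1$, and $o(\trho)$ is trivial on $K_P\subset K_S^n$. Parts (3) and (4) of Proposition \ref{obstruction} give the required lift.

The group $K_S/K_S^n$ is generated by $\delta(S,m)$ elements, so (1) and (2) follow from Proposition \ref{cut} with $K'=K_S^n$. For the last assertion take $K'=\ker o(\trho)$. The group $K_S/K'$ is both a quotient of $K_S/K_S^n$ and a finite subgroup of $C$, so it is generated by $\min(\delta(S,m),\dim C)$ elements.
\end{proof}

\begin{rmk}
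We may apply Lemma \ref{glue} separately to the $m$-primary parts of the $\chi_v(\trho)$, with the set $P$, and to their prime-to-$m$ parts, with the set $S$. The inertial type of the resulting lift at each place of $P\setminus S$ is a central character of $m$-primary order. It is tame if that place is prime to $m$.
\end{rmk}

\subsection{Optimality}
We now construct representations with prescribed obstruction. They will be monomial, and the following lemma places them inside a given group.

\begin{lemma}\label{coxeter}
Suppose that $\tH$ is connected. There are a multiple $h$ of $m$ and a homomorphism
\[
j\colon(\Gm)^h\rtimes\Z/h\to\tH,
\]
where $\Z/h$ permutes the factors cyclically, whose restriction to the diagonal is a co-character $\gamma$ of $C$ with $\gamma(\mu_h)$ of order $m$.
\end{lemma}
\begin{proof}
A Levi subgroup of $\tH$ contains $C$ and has the same homomorphisms to $C$ as $\tH$. So we may assume that $\tH$ is reductive, with derived group $D$. Then $m$ is the exponent of $C\cap D$. Indeed, $\nu$ kills $D$; and conversely $C/(C\cap D)$ is a direct factor of the torus $\tH/D$, so any endomorphism of $C$ killing $C\cap D$ extends to $\tH$.

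Let $z\in C\cap D$ have order $m$, and let $A$ be a maximal torus of $D$; it contains $z$. Write $z=\beta(\zeta_m)=\beta'(\zeta_m)^{-1}$ with $\beta\in X_*(C)$ and $\beta'\in X_*(A)$. Then $\beta+\beta'=m\xi$ for some $\xi\in X_*(AC)$.

Let $g\in N_D(A)$ represent a Coxeter element. It fixes no non-zero vector of $X_*(A)$, so $A^g$ is finite. Some power of $g$ lies in $A^g$, so $g$ has finite order $h$. The sum $\sum_{i\in\Z/h}g^i\beta'$ is fixed by $g$ and hence zero. Therefore $\gamma=\sum_{i\in\Z/h}g^i\xi$ satisfies $m\gamma=h\beta$. Evaluating at $\zeta_m$ gives $z^h=1$, so $m\mid h$ and $\gamma=(h/m)\beta$. In particular $\gamma(\mu_h)=\langle z\rangle$. Define $j$ by $(t_i)\mapsto\prod_i(g^i\xi)(t_i)$ on the torus, and by $1\mapsto g$ on $\Z/h$.
\end{proof}

\begin{lemma}\label{norms}
Let $M/F$ be an extension of degree $h$. There is a finite set $T\supset S$, with $T\setminus S$ prime to $m$, such that $K_T(m)=K_S(m)$ and
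\[
N_{M/F}\big(K_{M,T}(m)\big)\subset K_T(m)^h.
\]
\end{lemma}
\begin{proof}
Put $K=K_S(m)$, which we regard as a subgroup of $\hU_M(m)$. The norm maps $K_{M,S}(m)$ into $K$, and $K^h$ is open in $K$. So
\[
B=\{x\in K_{M,S}(m):N_{M/F}(x)\notin K^h\}
\]
is compact. It is disjoint from $K$, on which the norm is the $h$-th power map.

Let $x\in B$. We claim that some character $\phi$ of $\hU_M(m)/K$ is injective on $\mu_M(m)$ and non-zero at $x$. As $K$ is torsion-free, there is a character $\phi_0$ with the first property. If $\phi_0(x)=0$, then $x\notin\mu_M(m)K$, because $x\notin K$. In that case we add to $\phi_0$ a character of $\hU_M(m)/\mu_M(m)K$ that is non-zero at $x$. This proves the claim.

Lemma \ref{kummer}, applied to $M$ and $\phi$, gives a place $y\nmid m$ of $M$ such that $K$ maps trivially to $U_y$ while $x$ does not. Adding to $S$ the place of $F$ below $y$ leaves $K_S(m)$ unchanged, and removes an open neighbourhood of $x$ from $K_{M,S}(m)$. Finitely many such places remove all of $B$.
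\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Take $h$, $j$ and $\gamma$ from Lemma \ref{coxeter}. Choose a prime $q\equiv1\pmod h$ that is unramified in $F$, and let $M\subset F(\mu_q)$ be the cyclic extension of $F$ of degree $h$. Enlarge $S$ by $S_q$, so that $M/F$ is unramified outside $S$. Using Proposition \ref{cut}(1), enlarge it by further places prime to $m$ so that $K_S\subset\hU^w$. Let $T$ then be given by Lemma \ref{norms}. None of this changes $\delta$.

From now on obstruction characters are taken with respect to $T$. Since $K_T\subset\hU^w$, every $\epsilon_b$ of finite order is trivial on $K_T$. By Proposition \ref{obstruction}, $o(\trho)$ therefore depends only on $\rho$, and is killed by $m$. This proves that (c) implies (a).

Let $\alpha\colon K_T\to\mu_h$ be any character factoring through $K_T(m)$. We construct a representation with obstruction $\gamma\circ\alpha$. As noted at the end of \S\ref{units}, $\alpha$ is the restriction of $\prod_{v\notin T}\alpha_v$ for characters $\alpha_v\colon U_v\to\Qb^\times$ of finite order, almost all trivial. Consider the characters $\alpha_v\circ N_{M_y/F_v}$ of $U_y$, for $y\mid v$ and $v\notin T$. Their product restricts to $\alpha\circ N_{M/F}$ on $K_{M,T}$, and this is trivial by Lemma \ref{norms}. By Lemma \ref{glue} they are the restrictions of a finite-order character $\theta$ of $\Gamma_M$.

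The monomial representation $\Ind_M^F\theta$ takes values in $(\Gm)^h\rtimes\Z/h$. For $v\notin T$, inertia at $v$ lies in $\Gamma_M$, and every conjugate of $\theta$ restricts to $\alpha_v$ on it. So inertia acts through the scalar character $\alpha_v$. Put
\[
\trho_\alpha=j\circ\Ind_M^F\theta,\qquad\rho_\alpha=\pi\circ\trho_\alpha.
\]
Both have finite image, and $\chi_v(\trho_\alpha)=\gamma\circ\alpha_v$ for $v\notin T$. Hence $\rho_\alpha$ is unramified outside $T$, and $o(\trho_\alpha)=\gamma\circ\alpha$ for every $\lambda$.

Recall that $K_T(m)\cong\prod_{p\mid m}\Z_p^{\delta_p}$ and that $\gamma(\mu_h)$ is cyclic of order $m$. We can thus choose $\alpha_1,\dots,\alpha_\delta$ so that the common kernel of the $\gamma\circ\alpha_i$ is $K_T^m$. Put $\rho_i=\rho_{\alpha_i}$. Then (a) implies (b), and (b) implies (c) by Proposition \ref{obstruction}(3).

For the last assertion we may assume $m>1$. Choose $p\mid m$ with $\delta_p=\delta$. Under (c), the closed subgroup $(K_T/K_P)(p)$ of $\prod_{v\in P\setminus T}U_v(p)$ surjects onto $(\Z/p)^\delta$. Under either hypothesis each factor $U_v(p)$ is procyclic, so there are at least $\delta$ factors.
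\end{proof}

\begin{proof}[Proof of Corollary \ref{introcor}]
If one $\rho_\lambda$ has a geometric lift, then the common Hodge type has a normalized, Hodge-symmetric lift $\tmu$, by Lemma \ref{exist} and Remark \ref{types}. Applying Theorem \ref{main} with this $\tmu$ for all $\lambda$ gives the main assertion and (1).

For (2), partition the primes $\ell$ into $\delta$ non-empty classes, and let $\rho_\lambda=\lambda\circ\rho_i$ on the $i$-th class. This system is ramification-compatible, with trivial Hodge type and good reduction outside $T$, and Theorem \ref{optimal} applies to it.

For (3), Leopoldt's conjecture at all $p\mid m$ says that $\delta(S\cup S_m,m)=0$. If it holds, the main assertion applied to $S\cup S_m$ shows that $P_0=S_m$ works. If it fails, then for any finite $P_0$ we may apply (2) to a set containing $P_0\cup S_m$. We obtain a set $T\supset P_0$ for which $P=T$ does not work.
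\end{proof}

\begin{rmk}\label{weak}
The bound $\delta$ is also attained by a single motive, namely the Artin motive $(\rho_1,\dots,\rho_\delta)$ for the quotient $\tH^\delta\to H^\delta$, which again has order $m$.

With $C=\Gm$, a weakly compatible system can still need $\delta$ places. Start from the $\rho_i$ for $\mr{GL}_p\to\mr{PGL}_p$, and let $G$ be their joint image. Each $\rho_i$ defines a central extension of $G$ by $\Gm$. Let $\rho_i'\colon\Gamma_F\to\mr{PGL}_{\#G}(\Qb)$ be the corresponding twisted regular representation. Lifting $\rho_i'$ and lifting $\rho_i$ both amount to lifting $\Gamma_F\to G$ to this extension, so the same sets $P$ work for both. On every cyclic subgroup of $G$ the extension splits, and $\rho_i'$ becomes the projectivization of a multiple of the regular representation. Thus the $\rho_i'$ are conjugate element by element, and distributing them among the $\lambda$ gives a weakly compatible system.
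\end{rmk}

The obstruction also occurs for representations with connected monodromy, in the original Kuga--Satake setting.

\begin{eg}\label{curve}
Let $F=\Q(\sqrt{91})$, let $S$ consist of the two real places, and consider
\[
E\colon\ y^2+y=x^3+x^2-30x-87.
\]
This curve has $c_4=16\cdot91$, discriminant $-91^3$ and $j$-invariant $-2^{12}$; in particular it has no complex multiplication. Let $\trho_\ell$ be the representation of $\Gamma_F$ on its Tate module, and let $\rho_\ell$ be its image under $\mr{GL}_2=\mr{GSpin}_3\to\mr{SO}_3$.

At the places $v_7$ and $v_{13}$ of $F$ above $7$ and $13$, the discriminant has valuation $6$. So $E$ is there a ramified quadratic twist of a curve with good reduction. Hence $\rho_\ell$ has good reduction everywhere, and $o(\trho_\ell)$ is the product of the quadratic residue characters at $v_7$ and $v_{13}$.

The unit $u=1574+165\sqrt{91}$ is totally positive, so it lies in $K_S$. It is congruent to $-1$ modulo $v_7$ and to $1$ modulo $v_{13}$, so $o(\trho_\ell)(u)=-1$. If $\epsilon_b$ has finite order, then $\epsilon_b(u)$ is a totally positive root of unity and equals $1$. By Proposition \ref{obstruction}, no $\rho_\ell$ has a geometric lift with good, or even semistable, reduction everywhere. By Theorem \ref{main}, one auxiliary place suffices for all $\ell$.
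\end{eg}

\subsection{General torus quotients}\label{general}
Finally we allow $H$ to act non-trivially on the kernel, as happens for $L$-groups of non-split groups.

\begin{thm}\label{noncentral}
Let $\tH\to H$ be any surjection of linear algebraic groups over $\Qb$ whose kernel is a torus $C$, and suppose that $S$ contains a finite place. There is a set of rational primes $q$ of positive density with the following property. Let $\rho\colon\Gamma_F\to H(\Qlb)$, for any $\lambda$, be semistable outside $S$ and have a geometric lift $\trho$. Then $\rho$ has a geometric lift of the same Hodge type as $\trho$ that is semistable outside $S\cup S_q$, and that has good reduction at every $v\notin S\cup S_q$ where $\rho$ does.
\end{thm}
\begin{proof}
The homomorphism $\Gamma_F\to\pi_0(H)$ is unramified outside $S$. By the Hermite--Minkowski theorem there is a finite Galois extension $M/F$, unramified outside $S$ and independent of $\rho$, with $\rho(\Gamma_M)\subset H^0$. Let $G=\Gal(M/F)$ and $d=\#G$. The torus $C$ is central in $\tH^0$, which is the preimage of $H^0$. So Proposition \ref{obstruction} applies over $M$, and gives an integer $n$, independent of $\trho$, that kills $o(\trho|_{\Gamma_M})$. By Proposition \ref{cut}(2),
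\begin{equation}\label{choiceq}
K_{M,S\cup S_q}\subset K_{M,S}^{nd}
\end{equation}
for all $q$ in a set of positive density. We show that these primes have the required property.

Let $G$ act on $C$ through $\rho$. We use additive notation for the $G$-modules
\[
X=\bigoplus_{y\notin S}\Hom(U_y,\Ct),\qquad Y=\Hom(K_{M,S},\Ct),
\]
where $y$ runs over places of $M$. The restriction map $\res\colon X\to Y$ is surjective, by the observation at the end of \S\ref{units}. The module $Y$ is divisible because $K_{M,S}$ is torsion-free.

The module $X$ is cohomologically trivial. Indeed, for $v\notin S$ the finite $G$-modules $(\mathcal{O}_M/\mathfrak{p}_v^k\mathcal{O}_M)^\times$ are cohomologically trivial, since $v$ is unramified in $M$. This property passes to their duals, to direct sums and direct limits, and to tensor products with the lattice $X_*(C)$ (\cite[Chapter IX]{serre:local}).

The inertial types of $\trho|_{\Gamma_M}$ form an element $\chi\in X$ with $n\res\chi=0$. It is $G$-invariant, because $\trho$ is defined on all of $\Gamma_F$. Hence $\chi=\Tr\chi'$ for some $\chi'\in X$, where $\Tr=\sum_{g\in G}g$. Choose $\psi\in X$ with $d\res\psi=\res\chi'$, and put
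\[
\chi''=\chi'-d\psi+\Tr\psi.
\]
Then $\Tr\chi''=\chi$, and $d\res\chi''=d\Tr\res\psi=\res\chi$. So $\res\chi''$ is killed by $nd$. By \eqref{choiceq} and Lemma \ref{glue}, there is a finite-order character $\theta\colon\Gamma_M\to\Ct$ with $\theta|_{U_y}=\chi''_y$ for all $y\notin S\cup S_q$.

Let $c\in Z^1(\Gamma_F,\Ct)$ represent the corestriction of $\theta$. Then $c^{-1}\trho$ is a homomorphism lifting $\rho$. On $\Gamma_M$ it is the twist of $\trho$ by the inverse of the finite-order character $\Tr\theta$. So it is geometric of the same Hodge type, and over $M$ it is semistable outside $S\cup S_q$. Proposition \ref{obstruction}(4) gives the assertion about good reduction over $M$. Both properties descend to $F$, since $M/F$ is unramified outside $S$.
\end{proof}

\begin{thebibliography}{NSW08}
\bibitem[An26]{anab} \emph{The pro-$p$ anabelian geometry of number fields with a complex prime}, preprint, arXiv:2612.29355.
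\bibitem[Ber02]{berger} L. Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. \textbf{148} (2002).
\bibitem[Bru67]{brumer} A. Brumer, \emph{On the units of algebraic number fields}, Mathematika \textbf{14} (1967).
\bibitem[Che51]{chev} C. Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan \textbf{3} (1951).
\bibitem[Con11]{conrad} B. Conrad, \emph{Lifting global representations with local properties}, preprint, 2011.
\bibitem[Fon94]{fontaine} J.-M. Fontaine, \emph{Repr\'esentations $\ell$-adiques potentiellement semi-stables}, Ast\'erisque \textbf{223} (1994).
\bibitem[LM23]{lm} D. Lim and C. Maire, \emph{On the analyticity of the maximal extension of a number field with prescribed ramification and splitting}, arXiv:2308.03368.
\bibitem[Miy90]{miyake} K. Miyake, \emph{Leopoldt kernels and central extensions of algebraic number fields}, Nagoya Math. J. \textbf{120} (1990).
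\bibitem[NSW08]{nsw} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.
\bibitem[Pat16]{pat:good} S. Patrikis, \emph{Generalized Kuga--Satake theory and good reduction properties of Galois representations}, Algebra Number Theory \textbf{11} (2017). Numbering follows the arXiv version of April 2016.
\bibitem[Pat19]{pat:var} S. Patrikis, \emph{Variations on a theorem of Tate}, Mem. Amer. Math. Soc. \textbf{258} (2019); arXiv:1207.6724.
\bibitem[Per09]{perucca} A. Perucca, \emph{Prescribing valuations of the order of a point in the reductions of abelian varieties and tori}, J. Number Theory \textbf{129} (2009); arXiv:0712.2812.
\bibitem[Rib79]{ribet} K. Ribet, \emph{Kummer theory on extensions of abelian varieties by tori}, Duke Math. J. \textbf{46} (1979).
\bibitem[Ser77]{serre:durham} J.-P. Serre, \emph{Modular forms of weight one and Galois representations}, in Algebraic number fields (Durham, 1975), Academic Press, 1977.
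\bibitem[Ser79]{serre:local} J.-P. Serre, \emph{Local fields}, Springer, 1979.
\bibitem[Wal84]{wald} M. Waldschmidt, \emph{A lower bound for the $p$-adic rank of the units of an algebraic number field}, in Topics in classical number theory (Budapest, 1981), North-Holland, 1984.
\bibitem[Win95]{wint} J.-P. Wintenberger, \emph{Rel\`evement selon une isog\'enie de syst\`emes de repr\'esentations $\ell$-adiques associ\'es aux motifs}, Invent. Math. \textbf{120} (1995).
\end{thebibliography}
\end{document}
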